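\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\dimB}{\dim_{\rm B}}
\newcommand{\dimP}{\dim_{\rm P}}

\begin{document}
\title[An elementary proof for small CPLIFSs]{An elementary proof of the dimension formula for small piecewise linear iterated function systems}
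\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Prokaj and Simon on systems of continuous, piecewise linear, possibly non-injective contractions of the line. The theorem says that, for fixed small slopes, the Hausdorff and box dimensions of the attractor equal its natural dimension, except on a set of parameters of positive packing codimension. The earlier proofs rest on the theorems of Hochman and of Jordan and Rapaport about exponentially separated systems. We replace these theorems by a counting lemma. The only outside tools are basic properties of dimension, the mass distribution principle and Birkhoff's theorem for a Bernoulli shift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Attractors of piecewise linear systems}
Let $m\geq 2$ and $[m]:=\{1,\dots,m\}$. A \texttt{Continuous Piecewise Linear Iterated Function System} (CPLIFS) is a list $\cF=\{f_k\}_{k=1}^m$ of continuous contractions of $\R$, each made of finitely many affine pieces with non-zero slopes. Its attractor $\Lambda$ is the unique non-empty compact set with $\Lambda=\bigcup_k f_k(\Lambda)$, see \cite{Hut}.

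Let $I\supset\Lambda$ be the smallest non-empty compact interval with $f_k(I)\subset I$ for all $k$. For a word $\bu=u_1\dots u_n\in[m]^n$ put $f_{\bu}:=f_{u_1}\circ\dots\circ f_{u_n}$ and $I_{\bu}:=f_{\bu}(I)$, and let
\begin{equation}\label{eq:pressure}
\Phi(s):=\limsup_{n\to\infty}\frac1n\log\sum_{\bu\in[m]^n}|I_{\bu}|^s,\qquad s\geq0.
\end{equation}
There are constants $0<c_1\leq c_2<1$ with $c_1^n|I|\leq|I_{\bu}|\leq c_2^n|I|$. So, if $|I|>0$, then $\Phi$ decreases strictly and continuously from $\log m$ to $-\infty$. Its zero $s_{\cF}$ is the \texttt{natural dimension} of $\cF$. If $I$ is a point, we put $s_{\cF}:=0$. We are concerned with the formula
\begin{equation}\label{eq:formula}
\dimH\Lambda=\dimB\Lambda=s_{\cF}.
\end{equation}

\subsection{Earlier results}
Prokaj and Simon \cite[Theorem 2.1]{PS} proved that, for fixed small slopes, the parameters violating \eqref{eq:formula} form a set of less than full packing dimension. They first show that $\Lambda$ typically avoids the breaking points of the maps. Then they write $\Lambda$ as a graph-directed attractor, build a Markov measure on it, and compute the dimension of that measure by the theorem of Jordan and Rapaport \cite{JR}. The latter extends Hochman's theorem \cite{Ho1} and requires exponential separation, which is typical by \cite[Theorem 1.10]{Ho2}. Prokaj, Raith and Simon \cite{PRS} later treated arbitrary slopes, with $\min\{1,s_{\cF}\}$ in place of $s_{\cF}$, by adding infinite Markov diagrams to these tools.

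We show that the Main Theorem of \cite{PS} needs none of this machinery. Our argument does use the smallness of the slopes. It does not give the extension in \cite{PRS}, nor the exponential separation criterion for an individual system.

The method is a form of transversality, which goes back to Falconer \cite{Fa1} and to Pollicott and Simon \cite{PoS}, and for the threshold $1/2$ to Solomyak \cite{So}. The closest precedent is due to Rams \cite{Ra1}, who used transversality to bound the packing dimension of exceptional parameters in smooth families of conformal systems; see also Orponen \cite{Or}. That overlaps are sparse for Lebesgue typical members of transversal families is also known, see Rams \cite{Ra2} and Simon and Xiao \cite{SX}. We use none of these results in the proof.

\subsection{The steps of the argument}
From \cite{PS} we keep the notion of regularity and the generated self-similar system, whose translations serve as coordinates. The proof then runs as follows.
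\begin{enumerate}[label={\bf (\alph*)}]
\item If $\Lambda$ contains no breaking point, then by the pigeonhole principle it contains homogeneous self-similar sets of similarity dimension arbitrarily close to $s_{\cF}$. Their symbolic data come from a countable list.
\item Such a set has no dimension drop if its overlaps have measure zero.
\item A point moving transversally to a set of dimension $s<1$ hits it only for parameters of codimension at least $1-s$. Applied to a breaking point, this shows that the hypothesis of (a) is typical. Applied to a random point of the self-similar set, it shows that the hypothesis of (b) is typical.
\end{enumerate}

\subsection{The organization of the paper}
Section \ref{sec:prelim} fixes the notation and states the results. Step (b) is carried out in Section \ref{sec:selfsim}. Section \ref{sec:proof} contains step (a) and deduces the Main Theorem from the Main Proposition. This proposition, which is step (c), is proved in Section \ref{sec:prop}.

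\section{Preliminaries and main results}\label{sec:prelim}

\subsection{The parameters}
Let $b_{k,1}<\dots<b_{k,l(k)}$ be the breaking points of $f_k$, and let $\rho_{k,1},\dots,\rho_{k,l(k)+1}$ be its slopes from left to right, so that $\rho_{k,i}\neq\rho_{k,i+1}$. \emph{The numbers $l(k)$ and all the slopes are fixed throughout.} The system is then determined by $\mathfrak b:=(b_{k,i})_{k,i}$ and $\pmb\tau:=(f_k(0))_{k}$. Put
\[
\cA:=\{(k,i):k\in[m],\ i\in[l(k)+1]\},\qquad L:=\sum_{k=1}^m l(k),\qquad d:=\#\cA=L+m.
\]
Thus $(\mathfrak b,\pmb\tau)$ ranges over an open subset of $\R^d$. Further, let
\[
\rho_k:=\max_{i\in[l(k)+1]}|\rho_{k,i}|,\qquad \rho_{\max}:=\max_{a\in\cA}|\rho_a|,\qquad \rho_{\min}:=\min_{a\in\cA}|\rho_a|.
\]
For words $\bu$ over $[m]$ and $\ba$ over $\cA$ we write $\rho_{\bu}$ and $\rho_{\ba}$ for the corresponding products.

In \cite{PS} a system is called \texttt{small} if $\sum_k\rho_k<1$, every injective $f_k$ has $\rho_k<1/2$, and every non-injective $f_k$ has $\rho_k<(1-\rho_{\max})/2$. Our standing assumption is the weaker condition
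\begin{equation}\label{eq:small}
\sum_{k=1}^m\rho_k<1\qquad\text{and}\qquad\rho_{\max}<\frac12 .
\end{equation}
We define $s_*\in(0,1)$ by $\sum_k\rho_k^{s_*}=1$.

The affine pieces of the maps $f_k$ extend to similarities $S_a(x)=\rho_ax+t_a$, $a\in\cA$, which form the \texttt{generated self-similar IFS}. We use $\bt=(t_a)_{a\in\cA}\in\R^d$ as the parameter. Continuity at the breaking points gives
\begin{equation}\label{eq:coordinates}
\begin{aligned}
b_{k,i}&=\frac{t_{k,i+1}-t_{k,i}}{\rho_{k,i}-\rho_{k,i+1}},\\
f_k(x)&=\rho_{k,1}x+t_{k,1}+\sum_{i=1}^{l(k)}(\rho_{k,i+1}-\rho_{k,i})\max\{x-b_{k,i},0\}.
\end{aligned}
\end{equation}
Hence the systems with the given slopes correspond bijectively to the points of the open set $T\subset\R^d$ on which $b_{k,1}<\dots<b_{k,l(k)}$ for all $k$. By \eqref{eq:coordinates}, $b_{k,i}$ and $f_k(x)$ are Lipschitz functions of $\bt$, uniformly in $x$. In particular, $\bt\mapsto(\mathfrak b,\pmb\tau)$ is Lipschitz. A superscript $\bt$ indicates dependence on the parameter when this matters.

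\subsection{Homogeneous subsystems}
The natural projection of an IFS $\{\varphi_k\}$ is the continuous map $\Pi(\omega):=\lim_n\varphi_{\omega_1}\circ\dots\circ\varphi_{\omega_n}(0)$ from infinite words onto the attractor. It satisfies $\Pi(\omega)=\varphi_{\omega_1}(\Pi(\sigma\omega))$, where $\sigma$ is the left shift.

\begin{definition}\label{def:hom}
A set of words $W\subset\cA^n$ is \texttt{homogeneous} if $M:=\#W\geq2$ and $|\rho_{\ba}|$ has the same value $r$ for all $\ba\in W$. We define $s_W$ by $Mr^{s_W}=1$. Let $\Lambda_W$ and $\Pi_W:W^{\N}\to\Lambda_W$ be the attractor and the natural projection of $\{S_{\ba}\}_{\ba\in W}$, and let $\mu_W$ be the uniform Bernoulli measure on $W^{\N}$. We say that $W$ has \texttt{null overlaps} at $\bt$ if $\mu_W(O_W^{\bt})=0$, where $O_W^{\bt}$ is the compact set
\[
O_W^{\bt}:=\bigl\{\omega\in W^{\N}:\ \Pi_W^{\bt}(\omega)=\Pi_W^{\bt}(\eta)\text{ for some }\eta\in W^{\N}\text{ with }\eta_1\neq\omega_1\bigr\}.
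\]
\end{definition}
Here $\omega_1$ and $\eta_1$ are elements of $W$. The collection of all homogeneous sets is countable and does not depend on $\bt$.

\subsection{The main results}
Since every small system satisfies \eqref{eq:small}, the next theorem contains \cite[Theorem 2.1]{PS}.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix slopes satisfying \eqref{eq:small}. The set of parameters $(\mathfrak b,\pmb\tau)$ for which the equalities $\dimH\Lambda=\dimB\Lambda=s_{\cF}$ fail has packing dimension at most $L+m-1+s_*<L+m$.
\end{theorem}

It splits into a statement about one system and a statement about parameters. We call $\cF$ \texttt{regular} if no breaking point belongs to $\Lambda$.

\begin{theorem}\label{thm:single}
Let $\cF$ be regular with $|I|>0$. If every homogeneous $W$ with $s_W\leq s_*$ has null overlaps, then \eqref{eq:formula} holds.
\end{theorem}

\begin{proposition}[Main Proposition]\label{prop:main}
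\leavevmode
\begin{enumerate}[label={\bf (\alph*)}]
\item $\dimP\{\bt\in T:\cF^{\bt}\text{ is not regular}\}\leq d-1+s_*$.
\item $\dimP\{\bt\in T:\mu_W(O_W^{\bt})>0\}\leq d-1+s_W$ for every homogeneous $W$.
\end{enumerate}
\end{proposition}

For small systems, part (a) is the estimate behind \cite[Proposition 2.3]{PS}. We reprove it with the same symbolic cover, but we move the graphs vertically instead of moving a breaking point.

\subsection{Standard tools}
We use three textbook facts, see \cite{Fa2,Wa}.
\begin{enumerate}[label={\bf (\arabic*)}]
\item Packing dimension is countably stable and is not increased by Lipschitz maps. If the $\delta$-separated subsets of a bounded set $E$ have $O(\delta^{-\alpha})$ points as $\delta\to0$, then $\dimP E\leq\overline{\dim}_{\rm B}E\leq\alpha$. (A set is $\delta$-separated if its points are more than $\delta$ apart.)
\item The mass distribution principle: if $E\subset\R$ carries a non-zero finite Borel measure $\nu$ with $\nu(U)\leq C|U|^\alpha$ for all sufficiently short intervals $U$, then $\dimH E\geq\alpha$.
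\item Birkhoff's theorem: for a Bernoulli measure $\mu$ and a Borel set $G$, almost every orbit of the shift visits $G$ with limiting frequency $\mu(G)$.
\end{enumerate}

\section{Self-similar IFSs with null overlaps}\label{sec:selfsim}

The following lemma can also be read off from the projection entropy formula of Feng and Hu \cite{FH}. We give a direct proof.

\begin{lemma}\label{lem:null}
If a homogeneous set $W$ has null overlaps, then $\dimH\Lambda_W\geq s_W$.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_W$ and $\mu=\mu_W$, and fix $0<p<1$. By compactness, the sets
\[
G:=\{\omega\in W^{\N}:|\Pi(\omega)-\Pi(\eta)|>\varepsilon\text{ whenever }\eta_1\neq\omega_1\}
\]
are open and increase to the complement of $O_W$ as $\varepsilon\downarrow0$. Fix $\varepsilon>0$ with $\mu(G)>p$, and put $N_j(\omega):=\#\{0\leq i<j:\sigma^i\omega\in G\}$. We claim that
\begin{equation}\label{eq:weighted}
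\int_{\Pi^{-1}U}M^{N_j}\,d\mu\leq1\qquad\text{for every interval $U$ with }|U|\leq\varepsilon r^j.
\end{equation}
This is clear for $j=0$. Let $j\geq1$. For each $\ba\in W$ the interval $S_{\ba}^{-1}U$ has length at most $\varepsilon r^{j-1}$, so by induction
\begin{equation}\label{eq:branch}
\int_{\{\omega_1=\ba\}\cap\Pi^{-1}U}M^{N_{j-1}\circ\sigma}\,d\mu=\frac1M\int_{\Pi^{-1}(S_{\ba}^{-1}U)}M^{N_{j-1}}\,d\mu\leq\frac1M .
\end{equation}
If $\Pi^{-1}U$ misses $G$, then $N_j=N_{j-1}\circ\sigma$ on it, and we sum \eqref{eq:branch} over the $M$ choices of $\ba$. If $\Pi^{-1}U$ meets $G$, then all its elements begin with the same $\ba$, because $|U|\leq\varepsilon$. In this case we use \eqref{eq:branch} once, together with $N_j\leq1+N_{j-1}\circ\sigma$. This proves \eqref{eq:weighted}.

By Birkhoff's theorem, the set $A:=\{\omega:N_j(\omega)\geq pj\text{ for all }j\geq j_0\}$ has positive measure for some $j_0$. By \eqref{eq:weighted}, the measure $\nu:=\Pi_*(\mu|_A)$ satisfies
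\[
\nu(U)\leq M^{-pj}=r^{jps_W}\leq\Bigl(\frac{|U|}{\varepsilon r}\Bigr)^{ps_W}
\quad\text{if }\varepsilon r^{j+1}<|U|\leq\varepsilon r^j\text{ and }j\geq j_0.
\]
The mass distribution principle gives $\dimH\Lambda_W\geq ps_W$. Now let $p\to1$.
\end{proof}

\section{The proof of the theorems assuming the Main Proposition}\label{sec:proof}

Passing to a subsystem with a common ratio is a familiar device, used for example in \cite[Proposition 6]{PeS}. For a regular CPLIFS it can be applied directly to the sums in \eqref{eq:pressure}.

\begin{lemma}\label{lem:sub}
Let $\cF$ be regular with $|I|>0$, and let $0<s<s_{\cF}$. Then there is a homogeneous $W$ with $\Lambda_W\subset\Lambda$ and $s<s_W\leq s_*$.
\end{lemma}

\begin{proof}
Every $I_{\bu}$ meets the compact set $\Lambda$ and has length at most $\rho_{\max}^{|\bu|}|I|$. So there is an $N$ such that no $I_{\bu}$ with $|\bu|\geq N$ contains a breaking point. On such an interval each $f_k$ agrees with some $S_{k,i}$, and its image $I_{k\bu}$ is again such an interval.

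Let $n>N$, $\bv\in[m]^N$ and $\bw\in[m]^{n-N}$. By the above, $f_{\bv\bw}$ agrees on $I_{\bv}$ with $S_{\ba}$ for a word $\ba=\ba(\bv,\bw)\in\cA^n$ whose first coordinates spell $\bv\bw$. In particular, different pairs $(\bv,\bw)$ give different words. Moreover,
\begin{equation}\label{eq:return}
S_{\ba}(I_{\bv})=I_{\bv\bw\bv}\subset I_{\bv}\qquad\text{and}\qquad
|\rho_{\ba}|\,|I|\geq|I_{\bv\bw\bv}|\geq\rho_{\min}^N|I_{\bw\bv}|.
\end{equation}

Sort the words $\ba(\bv,\bw)$ into classes according to $\bv$ and $r=|\rho_{\ba}|$. Since $r$ depends only on how often each letter occurs in $\ba$, there are at most $m^N(n+1)^d$ classes. The word $\bw\bv$ runs through $[m]^n$, so by \eqref{eq:return} some class $W$ satisfies
\[
\#W\cdot r^s\geq\frac{(\rho_{\min}^N/|I|)^s}{m^N(n+1)^d}\sum_{\bu\in[m]^n}|I_{\bu}|^s .
\]
As $\Phi(s)>0$, we can choose $n$ so that the right-hand side exceeds $1$. Then $W$ is homogeneous and $s_W>s$. Since $|\rho_{\ba(\bv,\bw)}|\leq\rho_{\bv\bw}$, we also have $\#W\cdot r^{s_*}\leq\sum_{\bu\in[m]^n}\rho_{\bu}^{s_*}=1$, that is, $s_W\leq s_*$.

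Finally, each $S_{\ba}$ with $\ba\in W$ maps $I_{\bv}$ into itself and agrees there with some $f_{\bv\bw}$. Hence it maps the non-empty compact set $\Lambda\cap I_{\bv}$ into itself, and so this set contains $\Lambda_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Lemmas \ref{lem:sub} and \ref{lem:null} give $\dimH\Lambda\geq s_{\cF}$. It remains to check the standard bound $\overline{\dim}_{\rm B}\Lambda\leq s_{\cF}$ (cf.\ \cite{Ba}). Let $s>s_{\cF}$. Then $\Phi(s)<0$, so the sum $B:=\sum_{\bu}|I_{\bu}|^s$ over all finite words, including the empty one, is finite. For $0<\delta<|I|$, the intervals $I_{\bu k}$ with $|I_{\bu k}|\leq\delta<|I_{\bu}|$ cover $\Lambda$, and there are at most $mB\delta^{-s}$ of them. Thus $\overline{\dim}_{\rm B}\Lambda\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:main}]
If $I$ is a point, then $f_1$ and $f_2$ both fix it, so $t_a/(1-\rho_a)=t_{a'}/(1-\rho_{a'})$ for some $a\neq a'$. Such parameters lie in finitely many hyperplanes. By Theorem \ref{thm:single}, any other $\bt\in T$ violating \eqref{eq:formula} lies in the set of Proposition \ref{prop:main}(a), or in the set of Proposition \ref{prop:main}(b) for one of the countably many $W$ with $s_W\leq s_*$. The union of all these sets has packing dimension at most $d-1+s_*$. The same bound holds for its image under the Lipschitz map $\bt\mapsto(\mathfrak b,\pmb\tau)$.
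\end{proof}

\section{The proof of the Main Proposition}\label{sec:prop}

We first record how a point with a given address moves when the maps are translated. Part (a) below appears in \cite{AKT} as the Displacement Theorem. Part (b) is the usual transversality estimate for ratios less than $1/2$.

\begin{fact}\label{fact:move}
Let $\{\varphi_k\}$ and $\{\widetilde\varphi_k\}$ be IFSs on $\R$ over the same finite alphabet, with Lipschitz constants at most $\rho_{\max}<1/2$ and natural projections $\Pi$ and $\widetilde\Pi$. Assume that $|\widetilde\varphi_k-\varphi_k|\leq h$ on $\R$ for all $k$. Then for every $\omega$:
\begin{enumerate}[label={\bf (\alph*)}]
\item $|\widetilde\Pi(\omega)-\Pi(\omega)|\leq2h$;
\item if $\widetilde\varphi_{\omega_1}=\varphi_{\omega_1}\pm h$, then $\pm\bigl(\widetilde\Pi(\omega)-\Pi(\omega)\bigr)\geq(1-2\rho_{\max})h$.
\end{enumerate}
\end{fact}

\begin{proof}
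Let $D:=\max|\widetilde\Pi-\Pi|$. In the identity
\[
\widetilde\Pi(\omega)-\Pi(\omega)=(\widetilde\varphi_{\omega_1}-\varphi_{\omega_1})(\widetilde\Pi(\sigma\omega))+\bigl[\varphi_{\omega_1}(\widetilde\Pi(\sigma\omega))-\varphi_{\omega_1}(\Pi(\sigma\omega))\bigr]
\]
the square bracket is at most $\rho_{\max}D$ in absolute value. Hence $D\leq h+D/2$, which gives (a). The bracket is therefore at most $2\rho_{\max}h$ in absolute value, which gives (b).
\end{proof}

Both parts of the Main Proposition come from the next lemma. It is a box-counting relative of the General Position Theorem of Kamalutdinov and Tetenov, see \cite{AKT}.

\begin{lemma}\label{lem:count}
Let $Q\subset\R^d$ be a closed ball and let $C,s>0$. Let $\cG$ be a family of real functions on $Q$ with the following properties.
\begin{enumerate}[label={\bf (\roman*)}]
\item Every $g\in\cG$ is $C$-Lipschitz.
\item For every $g\in\cG$ there is a unit vector $\mathbf e$ such that $|g(\bt+h\mathbf e)-g(\bt)|\geq h/C$ whenever $h>0$ and $\bt,\bt+h\mathbf e\in Q$.
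\item For every $\delta\in(0,1)$ the family $\cG$ splits into at most $C\delta^{-s}$ classes such that $|g-g'|\leq C\delta$ on $Q$ whenever $g$ and $g'$ are in the same class.
\end{enumerate}
Then, for $\delta\in(0,1)$, every $\delta$-separated subset of $Z(\cG):=\bigcup_{g\in\cG}g^{-1}(0)$ has at most $C'\delta^{-(d-1+s)}$ points, where $C'$ depends only on $C$ and $Q$.
\end{lemma}

\begin{proof}
Choose one $g$ from each class and put $H_g:=\{\bt\in Q:|g(\bt)|\leq2C\delta\}$. By (ii), $H_g$ meets every line parallel to $\mathbf e$ in a set of diameter at most $4C^2\delta$. By Fubini's theorem it has volume $O(\delta)$, so the union $H$ of these sets has volume $O(\delta^{1-s})$. By (i) and (iii), $H$ contains $Q\cap B(\bt,\delta/2)$ for every $\bt\in Z(\cG)$. Each such intersection has volume at least $c\delta^d$, where $c>0$ depends only on $Q$, and those with $\delta$-separated centres are disjoint. Comparing volumes gives the bound.
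\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The open set $T$ is a countable union of closed balls, so it suffices to consider the parameters in one closed ball $Q\subset T$. Let $\Pi^{\bt}:[m]^{\N}\to\R$ and $\pi^{\bt}:\cA^{\N}\to\R$ be the natural projections of $\cF^{\bt}$ and of its generated self-similar IFS. By \eqref{eq:coordinates} and Fact \ref{fact:move}(a), both are Lipschitz in $\bt$, uniformly in the address. This gives property (i) for all the families below. It also shows that the two attractors have diameter at most some constant $R$ for all $\bt\in Q$.

\medskip
\textbf{Part (a).} Fix a breaking point $b_{k,i}$ and consider the family
\[
\cG:=\bigl\{\bt\mapsto\Pi^{\bt}(\omega)-b_{k,i}^{\bt}\ :\ \omega\in[m]^{\N}\bigr\}.
\]
Then $Z(\cG)=\{\bt\in Q:b_{k,i}^{\bt}\in\Lambda^{\bt}\}$.

By \eqref{eq:coordinates}, adding $h>0$ to every coordinate of $\bt$ leaves the breaking points unchanged and adds $h$ to every map of $\cF^{\bt}$. By Fact \ref{fact:move}(b), each member of $\cG$ then increases by at least $(1-2\rho_{\max})h$. This gives (ii).

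For (iii), sort the addresses $\omega$ by their shortest prefix $\bu$ with $\rho_{\bu}\leq\delta$. Functions in one class differ by at most $R\delta$. The cylinders of these prefixes partition $[m]^{\N}$, so $\sum_{\bu}\rho_{\bu}^{s_*}=1$. Since each $\rho_{\bu}>\rho_{\min}\delta$, there are at most $(\rho_{\min}\delta)^{-s_*}$ classes.

Lemma \ref{lem:count} yields $\dimP Z(\cG)\leq d-1+s_*$. Taking the union over the finitely many breaking points proves (a).

\medskip
\textbf{Part (b).} Let $W\subset\cA^n$ be homogeneous, with $M$ and $r$ as in Definition \ref{def:hom}. By concatenation we regard $W^{\N}$ as a subset of $\cA^{\N}$, so that $\Pi_W^{\bt}$ is the restriction of $\pi^{\bt}$. For $\omega\in W^{\N}$ consider the family
\[
\cG_\omega:=\bigl\{\bt\mapsto\pi^{\bt}(\omega)-\pi^{\bt}(\eta)\ :\ \eta\in W^{\N},\ \eta_1\neq\omega_1\bigr\}.
\]
For $\bt\in Q$ we have $\bt\in Z(\cG_\omega)$ if and only if $\omega\in O_W^{\bt}$. We check (ii) and (iii) with $s=s_W$ and a constant independent of $\omega$.

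Let $\mathbf p$ be the longest common prefix, possibly empty, of the distinct words $\omega_1,\eta_1\in\cA^n$. Then $\omega=\mathbf p\omega'$ and $\eta=\mathbf p\eta'$, where $\omega',\eta'\in\cA^{\N}$ begin with different letters $a$ and $a'$, and
\[
\pi^{\bt}(\omega)-\pi^{\bt}(\eta)=\rho_{\mathbf p}\bigl(\pi^{\bt}(\omega')-\pi^{\bt}(\eta')\bigr),\qquad|\rho_{\mathbf p}|\geq r.
\]
Increase $t_a$ by $h$ and decrease $t_{a'}$ by $h$. By Fact \ref{fact:move}(b), this difference changes by at least $2r(1-2\rho_{\max})h$ in absolute value. This gives (ii).

For (iii), take $j\geq1$ with $r^j\leq\delta<r^{j-1}$ and sort the addresses $\eta$ by $(\eta_1,\dots,\eta_j)\in W^j$. Functions in one class differ by at most $R\delta$, and there are at most $M^j\leq M\delta^{-s_W}$ classes.

Now we average over $\omega$. For an integer $q\geq1$ let $E_q:=\{\bt\in Q:\mu_W(O_W^{\bt})\geq1/q\}$. Let $X\subset E_q$ be $\delta$-separated, and hence finite. Applying Lemma \ref{lem:count} to each $\cG_\omega$, we obtain
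\[
\frac{\#X}{q}\leq\sum_{\bt\in X}\mu_W(O_W^{\bt})=\int\#\bigl(X\cap Z(\cG_\omega)\bigr)\,d\mu_W(\omega)\leq C'\delta^{-(d-1+s_W)}.
\]
This holds for every $\delta\in(0,1)$, so $\dimP E_q\leq d-1+s_W$. Taking the union over $q$ proves (b).
\end{proof}

\end{document}
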